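\documentclass[]{amsart}
\usepackage{cite}
\usepackage{a4wide}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\nm[1]{\|#1\|}
\newcommand\tn[1]{|\!|\!|#1|\!|\!|}
\newcommand\ip[1]{\langle#1\rangle}
\newcommand\av[1]{\langle\!\langle#1\rangle\!\rangle}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\T{\mathbb T}\def\LL{\mathbb L}
\def\A{\mathcal A}\def\E{\mathcal E}\def\G{\mathcal G}\def\HH{\mathcal H}
\def\V{\mathcal V}\def\W{\mathcal W}
\def\sC{\mathsf C}\def\sK{\mathsf K}\def\sn{\mathsf s}\def\cs{\mathsf c}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}

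\begin{document}

\title[Small amplitude breathers in crystals]
{Existence, continuous approximation and energy thresholds\\
of breathers in crystals,\\ including the 3D Lennard-Jones solid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37K60, 37K50, 34C25, 74J30.}
\keywords{Breathers, acoustic phonons, Lennard-Jones crystal, energy
thresholds, Davey--Stewartson system.}

\begin{abstract}
We prove that the face-centred cubic Lennard-Jones crystal, with no
cutoff and no substrate, has breathers at every frequency slightly above
its phonon spectrum. This follows from a theorem on general stable
crystals in dimension $n\le3$, in which acoustic phonons, cubic
anharmonicity and long range forces are allowed. The sign of one number
decides whether small breathers bifurcate from a nondegenerate,
nonresonant band edge. When they do, they are approximated by ground
states of a system of Davey--Stewartson type. For $n\ge2$ we also prove,
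for nonresonant breathers and under nondegeneracy conditions on the band
edges, the energy threshold predicted by Flach, Kladko and MacKay.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with time periodic, spatially localized
vibrations of a perfect crystal. We give a criterion for their
bifurcation from an edge of the phonon spectrum, and we determine their
shape and energy. We then verify the criterion for the three dimensional
Lennard-Jones solid.

Our starting point is the work of Bambusi, Paleari and Penati
\cite{BPP}. They constructed small breathers, close to the ground state
of the nonlinear Schr\"odinger equation (NLS), in one and two dimensional
Klein--Gordon lattices with an even, mass subcritical potential; see
\cite{PPP} for weak coupling in any dimension. Those lattices, like the
ones of MacKay and Aubry \cite{MA}, rest on a substrate. Breathers were
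however proposed as excitations of ordinary solids \cite{ST}, where
Euclidean invariance puts the frequency zero in the phonon spectrum. The
cubic terms of the potential drive this resonant harmonic, and the
vibration is surrounded by a long range static strain.

Several cases of this difficulty have been settled: chains
\cite{LSM,Jam,JN04}, finite molecules \cite{JN08}, oscillators coupled to
harmonic acoustic phonons \cite{Aub}, and lattices with hard convex
potentials \cite{AKK}, a class which excludes the usual interatomic
potentials. The result closest to ours is that of James \cite{Jam}, who
found the sharp condition for small breathers in Fermi--Pasta--Ulam (FPU)
chains. His method, spatial dynamics, is one dimensional. In higher
dimension there are numerical studies \cite{FKT,DCV} and formal
expansions (see \cite{WGP} and its references). To our knowledge, no
breather had been proved to exist in an infinite three dimensional
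crystal with a standard interatomic potential.

The expected picture is due to Flach \cite{Fla} and to Flach, Kladko and
MacKay \cite{FKM}; see also \cite{Kas}. Breathers should bifurcate from
unstable band edge waves. At amplitude $\A$ their energy should be of
order $\A^{2-n}$, so that it is bounded away from zero if $n\ge2$.
Weinstein \cite{Wei} proved such a threshold for ground states of the
discrete NLS. Theorems \ref{t.main} and \ref{t.thr} establish bifurcation
and threshold for general crystals.

For Lennard-Jones forces even the answer was unclear. In chains, the
standard pair potentials are too soft to give breathers above the phonon
band \cite{KBS}, and an approximate criterion suggests the same in three
dimensions \cite{Haas,Hiz}. On the other hand, simulations of close
packed crystals display long lived modes of large amplitude above the
band. These have been attributed to the surrounding lattice hindering the
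local expansion \cite{DCV}. Theorem \ref{t.LJ} shows that this effect is
strong enough to produce exact breathers of arbitrarily small amplitude.

We keep from \cite{BPP} the Lyapunov--Schmidt decomposition in the time
harmonics, but we treat both equations differently. The static part is
sought in the space of square summable strains, as is done for crystal
defects \cite{EOS}. The range equation is solved when the first harmonic
is small in $\ell^4$ only; this is essential, since for $n=3$ its
$\ell^2$ norm diverges. The kernel equation is solved by a mountain pass
argument, which needs no nondegeneracy of the limiting ground state.
Variational bifurcation from band edges is classical for Schr\"odinger
equations \cite{HKS}. A variational reduction to the Davey--Stewartson
equation was used for water waves in \cite{BGW}, and ground states of
that equation were constructed in \cite{Cip}.

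\section{Main results}
\label{s.mr}

Let $q_j\in\R^m$, $j\in\Z^n$, collect the mass weighted displacements of
the atoms in the cell $j$. Let $Z\subset\R^m$ be the subspace of rigid
translations, with $Z=\{0\}$ if there is a substrate. The \emph{strain} is
\[
(Bq)_j:=(q_{j+e_1}-q_j,\dots,q_{j+e_n}-q_j,\ \Pi_{Z^\perp}q_j),
\]
and the equation of motion is
\begin{equation}
\label{e.eq}
\ddot q=-B^*\nabla U(Bq),\qquad
U(r):=\sum_\alpha\sum_{j\in\Z^n}V_\alpha\big((T_\alpha r)_j\big).
\end{equation}
Here $\alpha$ runs over a countable set of interactions. Each $T_\alpha$
is a convolution with a finitely supported matrix kernel of $\ell^1$ norm
at most $1$. We set $\sC:=\nabla^2U(0)$ and $D:=B^*\sC B$, and we write
$B(k)$, $\sC(k)$, $D(k)$, $k\in\T^n$, for the symbols. We always assume:
\begin{itemize}
\item[(H1)] The $V_\alpha$ are defined on balls of a common radius
$\delta_0$ about $0$. They vanish at $0$ together with their gradients,
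and $\sum_\alpha\nm{V_\alpha}_{C^5}<\infty$.
\item[(H2)] $D(k)$ is $C^2$, and the crystal is stable:
$D(k)\ge c\,B(k)^*B(k)$ for some $c>0$.
\end{itemize}
Let $U_3,U_4$ be the cubic and quartic Taylor terms of $U$, and put
\[
N(r):=\nabla U(r)-\sC r,\qquad N_2:=\nabla U_3,\qquad N_3:=\nabla U_4 .
\]

\begin{definition}
A \emph{breather} of frequency $\omega$ is a nonconstant
$2\pi/\omega$-periodic solution of \eqref{e.eq} with
$\dot q,Bq\in C(\R;\ell^2)$. Its amplitude and energy are
\[
\A:=\sup_t\nm{Bq(t)}_{\ell^\infty},\qquad
E:=\tfrac12\nm{\dot q}_{\ell^2}^2+U(Bq).
\]
\end{definition}

The phonon spectrum $\Sigma:=\{\omega\ge0:\omega^2\in\spec D\}$ is a
finite union of closed intervals. An \emph{edge} is a boundary point
$\omega_*>0$ of $\Sigma$. It is \emph{nonresonant} if
$l\omega_*\notin\Sigma$ for all integers $l\ge2$. It is
\emph{nondegenerate} if $K:=\{k:\omega_*^2\in\spec D(k)\}$ is a finite
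set $\{k_a\}$ and
\begin{equation}
\label{e.nd}
\dist\big(\omega_*^2,\spec D(k)\big)\ge c\,d(k)^2,\qquad d(k):=\dist(k,K).
\end{equation}
Multiple eigenvalues are allowed. Near a nondegenerate edge, $\Sigma$
lies on exactly one side. We put $s=1$ if the gap is above $\omega_*$ and
$s=-1$ if it is below, and we consider the frequencies
\[
\omega(\mu):=\sqrt{\omega_*^2+s\mu^2}.
\]

We now define the continuous problem. Let
$\E:=\bigoplus_a\ker(D(k_a)-\omega_*^2)$. To $\psi=(\psi_a)\in\E$ we
associate the Bloch wave
$[\psi]_j(\tau):=\re\sum_a\psi_ae^{i(k_a\cdot j+\tau)}$. Let $g(\psi)$ be
the mean of $U_4(B[\psi])$ per cell and over $\tau$. The quadratic stress
is a finite sum over distinct pairs $(\kappa,l)\in\T^n\times\{0,\pm2\}$:
\[
N_2(B[\psi])_j(\tau)=\sum_{\kappa,l}\sigma_{\kappa,l}(\psi)\,
e^{i(\kappa\cdot j+l\tau)},\qquad \sigma:=\sigma_{0,0}.
\]
The linear response to a stress is given, for $(k,l)\ne(0,0)$ and
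$\xi\in\R^n\setminus0$, by
\[
\Gamma_l(k):=B(k)\big(D(k)-l^2\omega_*^2\big)^{-1}B(k)^*,\qquad
\Gamma_c(\xi):=\lim_{t\to0}\Gamma_0(t\xi).
\]
The limit exists (Appendix \ref{s.app}). It depends on the direction of
$\xi$ when there are acoustic phonons and $n\ge2$. Set
\[
h:=g-\frac12\sum_{(\kappa,l)\neq(0,0)}
\ip{\Gamma_l(\kappa)\sigma_{\kappa,l},\sigma_{\kappa,l}},\qquad
\beta(\psi,\xi):=h(\psi)-\frac12\ip{\Gamma_c(\xi)\sigma(\psi),\sigma(\psi)}.
\]
For an envelope $\psi\in L^4(\R^n;\E)$ define
\begin{equation}
\label{e.Qc}
Q_c(\psi):=\int_{\R^n}h(\psi)-\frac12
\ip{\Gamma_c(-i\nabla)\sigma(\psi),\sigma(\psi)}_{L^2},\qquad
b:=\sup_{\nm\psi_{L^4}=1}sQ_c(\psi).
\end{equation}

For $k$ near $k_a$, let $P_a(k)$ be the spectral projector of $D(k)$ on
the eigenvalues near $\omega_*^2$, and let $P_a:=P_a(k_a)$. The matrix
$s(\omega_*^2-D(k))P_a(k)$ is $C^2$, nonnegative, and zero at $k_a$. Hence
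\begin{equation}
\label{e.M}
s\big(\omega_*^2-D(k)\big)P_a(k)=M_a(k-k_a)+o(|k-k_a|^2),
\end{equation}
where $M_a=P_aM_aP_a$ is quadratic, and $M_a(\xi)\ge c|\xi|^2P_a$ by
\eqref{e.nd}. On $H^1(\R^n;\E)$ put
\[
\nm\psi_c^2:=\frac12\sum_a\ip{(M_a(-i\nabla)+1)\psi_a,\psi_a}_{L^2},\qquad
S:=\sup_{\nm\psi_c=1}sQ_c(\psi).
\]
If $n\le3$ and $b>0$, then $0<S<\infty$. A \emph{ground state} is a
maximizer of $sQ_c(\psi)/\nm\psi_c^4$ with $\nm\psi_c^2=1/(4S)$. It is a
critical point of $\frac12\nm\psi_c^2-sQ_c(\psi)$, so it solves a
stationary NLS system with a nonlocal term of Davey--Stewartson type.

\begin{theorem}
\label{t.main}
Let $n\le3$ and let $\omega_*$ be a nondegenerate, nonresonant edge.
There are $\mu_*,\delta>0$ such that the following holds for every
$0<\mu<\mu_*$.

\textup{(i)} If $b>0$, there is a breather $q$ with minimal period
$2\pi/\omega(\mu)$ and
\[
\A\asymp\mu,\qquad E\asymp\mu^{2-n}.
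\]
Its time average $\bar q$ satisfies
$\nm{B\bar q}_{\ell^2}\le C\mu^{2-n/2}$. Moreover there are ground states
$\psi$, depending on $\mu$, such that, as $\mu\to0$,
\begin{equation}
\label{e.approx}
\sup_t\nm{q(t)-\bar q-\Psi(t)}_{\ell^2}=o(\mu^{1-n/2}),\qquad
\Psi_j(t):=\mu\re\sum_a\psi_a(\mu j)e^{i(k_a\cdot j+\omega(\mu)t)}.
\end{equation}

\textup{(ii)} If $b<0$, there is no breather of frequency $\omega(\mu)$
with $\A\le\delta$, whatever its energy.
\end{theorem}

\begin{remark}
\label{r.crit}
One has $b>0$ as soon as $s\beta(\psi_0,\xi_0)>0$ for one Bloch wave and
one direction. Indeed, for a scalar function $f$,
\[
Q_c(f\psi_0)=(2\pi)^{-n}\int\beta(\psi_0,\xi)\,
\big|\widehat{|f|^2}(\xi)\big|^2d\xi ,
\]
and one takes a Gaussian strongly compressed along $\xi_0$. If
$\dim\E=1$, the same formula gives $b=\max_\xi s\beta(\psi_0,\xi)$ with
$|\psi_0|=1$.
\end{remark}

We call a breather \emph{nonresonant} if $l\omega\notin\Sigma$ for all
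integers $l\ge1$.

\begin{theorem}
\label{t.thr}
Let $n\ge2$. Assume that all edges are nondegenerate and that no edge is
the sum of two (possibly equal) edges. There are $c,\delta>0$ such that
every nonresonant breather with $\A\le\delta$ satisfies
\[
E\ge c\,\A^{2-n}.
\]
In particular, a neighbourhood of the equilibrium in the norm
$\nm{\dot q}_{\ell^2}+\nm{Bq}_{\ell^2}$ contains no nonresonant breather.
\end{theorem}

Finally, consider identical atoms interacting through the $12$--$6$
Lennard-Jones potential. They are placed on the face-centred cubic
lattice whose spacing minimizes the energy per atom. In suitable units
the lattice is $\LL:=\{x\in\Z^3:x_1+x_2+x_3\text{ even}\}$, and Newton's
equations are
\begin{equation}
\label{e.LJ}
\ddot q_x=\sum_{y\in\LL\setminus0}\nabla\Phi(y+q_{x+y}-q_x),\qquad
\Phi(y)=\varphi(\nu):=\frac{\rho\nu^{-6}-2\nu^{-3}}6,\quad \nu:=\frac{|y|^2}2,
\end{equation}
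where $q_x\in\R^3$ and $\rho=\sum_y\nu^{-3}/\sum_y\nu^{-6}$.

\begin{theorem}
\label{t.LJ}
The crystal \eqref{e.LJ} satisfies \textup{(H1)} and \textup{(H2)}. Its
phonon spectrum is an interval $[0,\omega_*]$, the edge $\omega_*$ is
nondegenerate, and $b>0$.

Hence it has a breather for every $\omega>\omega_*$ close enough to
$\omega_*$. This breather has amplitude
$\asymp(\omega-\omega_*)^{1/2}$ and energy
$\asymp(\omega-\omega_*)^{-1/2}$, and $\sup_t|q_x(t)|\to0$ as
$|x|\to\infty$. Every breather with $\omega>\omega_*$ and small amplitude
has $E\ge c/\A$.
\end{theorem}

\begin{remark}
The role of the dimension is visible in the scalar FPU lattice with bond
potential $V$. At its upper edge, the computation leading to
\eqref{e.beta} gives, for $|\xi|=1$,
\[
4\beta=nV^{(4)}(0)-2(\xi_1+\dots+\xi_n)^2\,V'''(0)^2/V''(0).
\]
For $n=1$ we recover the condition $V''V^{(4)}>2(V''')^2$ of \cite{Jam},
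which the nearest neighbour Lennard-Jones chain violates. For $n=2,3$ the
condition is just $V^{(4)}(0)>0$, however large the cubic term is.
\end{remark}

\begin{remark}
We do not treat the case $b=0$, resonant breathers, uniqueness or
stability. Unlike \cite{BPP}, we need a smooth potential, and we do not
distinguish site centred from bond centred modes.
\end{remark}

Section \ref{s.set} introduces the spaces and outlines the proof of
Theorem \ref{t.main}. Sections \ref{s.R} and \ref{s.K} solve the range
and kernel equations. Section \ref{s.end} completes the proof and proves
Theorem \ref{t.thr}. Theorem \ref{t.LJ} is proved in Section \ref{s.LJ}.
Appendix \ref{s.app} compares the discrete and continuous quartic
functionals.

\section{Settings and proof of Theorem \ref{t.main}}
\label{s.set}

We write $\nm\cdot_p$ for the $\ell^p$ norm, which decreases with $p$.
For functions of $\tau\in\T=\R/2\pi\Z$ we write
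$|r|_p:=\sup_\tau\nm{r(\tau)}_p$. We denote by $r_l$ the coefficient of
$e^{il\tau}$ and by $\av{\cdot,\cdot}$ the time average of the $\ell^2$
product. Implicit constants depend only on the crystal. By (H1) and
H\"older's inequality, for $\nm r_\infty<\delta_0$ and $2\le p\le5$,
\begin{equation}
\label{e.H}
\big|U^{(p)}(r)[r^1,\dots,r^p]\big|\lesssim\prod_i\nm{r^i}_{p_i}
\qquad\text{whenever }\sum_i1/p_i\ge1 .
\end{equation}
All the bounds on $N$ used below follow from \eqref{e.H} and Taylor's
formula.

Let $\HH$ be the space of sequences $q$ with $Bq\in\ell^2$, modulo
constants in $Z$, normed by $\nm{Bq}_2$. The compatibility conditions for
$r\in\ell^2$ to be a strain say that $\hat r(k)\in\Ran B(k)$ almost
everywhere. Hence $B\HH$ is the closure of $B\ell^2$. Thus $\HH$ is a
Hilbert space in which finitely supported sequences are dense, and
$\ip{\sC Bq,Bq}\ge c\nm{Bq}_2^2$ on $\HH$. In particular, for small $\A$,
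\begin{equation}
\label{e.E}
E\asymp\nm{\dot q}_2^2+\nm{Bq}_2^2 .
\end{equation}

Let $X$ be the Hilbert space of functions $u(\tau)$ with $u_0\in\HH$ and
$u-u_0\in H^2(\T;\ell^2)$. Note that $|Bu|_2\lesssim\nm u_X$. Breathers
are the functions $q(t)=u(\omega t)$ where $u\in X$ is a nonconstant
solution of
\begin{equation}
\label{e.LN}
Lu=B^*N(Bu),\qquad L:=-\omega^2\partial_\tau^2-D .
\end{equation}
Since $l^2\omega^2u_l=B^*(\nabla U(Bu))_l$, every breather satisfies
\begin{equation}
\label{e.ul}
\nm{u_l}_\infty\lesssim\A/(l\omega)^2,\qquad l\ne0 .
\end{equation}
The kernel of $D$ is summable. By Wiener's lemma, so is the kernel of the
spectral projector on any union of components of $\spec D$. These
finitely many projectors are therefore bounded on every $\ell^p$.

\subsection{Lyapunov--Schmidt decomposition}
Put $H:=s(\omega_*^2-D)$, and let $\Pi$ be its spectral projector on
$[0,\infty)$. It is one of the projectors just described. We split
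$X=\V\oplus\W$, where
\[
\V:=\{v=\re(ze^{i\tau}):z\in\Ran\Pi\},\qquad \W:=\{w\in X:\Pi w_1=0\}.
\]
Throughout, $v$ and $z$ are related in this way, as are $v'$ and $z'$. On
$\Ran\Pi$ we use the notation
\[
\varrho:=\nm z_4,\qquad
\nm z_\mu^2:=\tfrac12\ip{(H+\mu^2)z,z},\qquad
\lambda:=\mu^{4-n},\qquad \tn z^2:=\lambda^{-1}\nm z_\mu^2 .
\]
By \eqref{e.nd}, $H(k)\ge c\,d(k)^2$ on $\Ran\Pi(k)$.

Let $p>2$ with $\theta:=n(\frac12-\frac1p)<1$. The Hausdorff--Young and
H\"older inequalities give, for every $z\in\ell^2$ and $\gamma>0$,
\begin{equation}
\label{e.GN}
\nm z_p\lesssim\nm{(\gamma^2+d^2)^{-1/2}}_{L^{n/\theta}}
\nm{(\gamma^2+d^2)^{1/2}\hat z}_{L^2}
\lesssim\gamma^{\theta-1}\nm{(\gamma^2+d^2)^{1/2}\hat z}_{L^2}.
\end{equation}
Here $d$ may be the distance to any finite set. For $n\le3$, $p=4$ and
$\gamma=\mu$ we obtain
\begin{equation}
\label{e.l4}
\varrho^4\lesssim\lambda\tn z^4 .
\end{equation}

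\subsection{Proof of Theorem \ref{t.main}}
\subsubsection*{Step 0: Decomposition}
Let $\omega=\omega(\mu)$ with $\mu$ small. For $f\in L^2(\T;\ell^2)$, let
$\G f\in\W$ be the solution of $Lw=\Pi_\W B^*f$. The operator
$\G:L^2(\T;\ell^2)\to X$ is well defined and bounded uniformly in $\mu$.
For $l=0$ this is the Lax--Milgram lemma in $\HH$. For $l=\pm1$, the
spectrum of $D$ on $\ker\Pi$ lies beyond the gap. For $|l|\ge2$,
nonresonance gives $\dist(l^2\omega^2,\spec D)\gtrsim l^2$. With $u=v+w$,
equation \eqref{e.LN} becomes
\begin{align}
\label{e.R} w&=\G N(Bv+Bw),\\
\label{e.K} (H+\mu^2)z&=2s\,\Pi B^*\big(N(Bv+Bw)\big)_1 .
\end{align}

\subsubsection*{Step 1: Range equation}
For small $\varrho$ we solve \eqref{e.R} in Proposition \ref{p.R}.
Equation \eqref{e.K} is then variational, and its potential is close to
\begin{equation}
\label{e.Q}
Q(z):=\frac1{2\pi}\int_\T U_4(Bv)\,d\tau
-\frac12\av{\Gamma N_2(Bv),N_2(Bv)}.
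\end{equation}
Here $\Gamma$ acts on the harmonics $l=0,\pm2$ as the multiplier
$\Gamma_l(k)$. Formula \eqref{e.Q} defines a bounded quartic form on all
of $\ell^4$.

\subsubsection*{Step 2: Kernel equation}
On wave packets $Q$ is close to $Q_c$. If $b>0$, this yields a nonzero
solution of \eqref{e.K} whose envelope is close to a ground state
(Propositions \ref{p.K} and \ref{p.gs}).

\subsubsection*{Step 3: Estimates}
In Section \ref{s.end} we deduce the bounds in (i), and we obtain (ii) by
testing \eqref{e.K} with $z$.

\section{The range equation}
\label{s.R}

We begin with a priori bounds, which only need smallness in
$\ell^\infty$. Put $w^{(2)}:=\G N_2(Bv)$.

\begin{lemma}
\label{l.R}
Let $w\in\W$ solve \eqref{e.R}, and let
$\varepsilon:=\nm z_\infty+|Bw|_\infty$ be small. Then
$\nm w_X\lesssim\varrho^2$, and for all $z'\in\ell^2$
\begin{equation}
\label{e.FQ}
\big|\av{N(Bv+Bw),Bv'}-Q'(z)z'\big|\lesssim
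(\varepsilon^{1/2}+\mu^2)\,\varrho^3\nm{z'}_4 .
\end{equation}
\end{lemma}

\begin{proof}
Since $|Bw|_4^2\le\varepsilon|Bw|_2$, we have
$\nm w_X\lesssim|Bu|_4^2\lesssim\varrho^2+\varepsilon\nm w_X$. Hence
$\nm w_X\lesssim\varrho^2$ and
$|Bw|_4\lesssim\varepsilon^{1/2}\varrho$. It follows that
\[
\nm{w-w^{(2)}}_X\lesssim|N(Bu)-N_2(Bv)|_2\lesssim\varepsilon\varrho^2 .
\]
Replacing $\omega$ by $\omega_*$ in $w^{(2)}$, we get
$|Bw+\Gamma N_2(Bv)|_2\lesssim(\varepsilon+\mu^2)\varrho^2$. Now
\[
N(Bu)=N_2(Bv)+\big[N_3(Bv)-N_2'(Bv)\Gamma N_2(Bv)\big]+\mathcal R,
\]
where $\mathcal R$ is the sum of the four terms
\[
N_2'(Bv)\big(Bw+\Gamma N_2(Bv)\big),\quad N_2(Bw),\quad
N_3(Bu)-N_3(Bv),\quad (N-N_2-N_3)(Bu).
\]
Their norms $|\cdot|_{4/3}$ are bounded by $C\varrho^3$ times
$\varepsilon+\mu^2$, $\varepsilon^{1/2}$, $\varepsilon^{1/2}$ and
$\varepsilon$ respectively. Pair the identity with $Bv'$. The term
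$N_2(Bv)$ has only even harmonics and drops out. The square bracket gives
$Q'(z)z'$, by the symmetry of $\Gamma$ and of $U'''(0)$.
\end{proof}

\begin{proposition}
\label{p.R}
For $\varrho$ small, \eqref{e.R} has a unique small solution $w(z)$, and
this solution is $C^1$ in $z$. With $w=w(z)$, equation \eqref{e.K} is the
equation for the critical points of $J(z):=\frac12\nm z_\mu^2-sF(z)$,
where $F$ is $C^1$ and
\begin{equation}
\label{e.F}
|F(z)-Q(z)|\lesssim(\varrho^{1/2}+\mu^2)\varrho^4,\qquad
|F'(z)z'-Q'(z)z'|\lesssim(\varrho^{1/2}+\mu^2)\varrho^3\nm{z'}_4 .
\end{equation}
\end{proposition}

\begin{proof}
We have $|N(r)-N(r')|_2\lesssim(|r|_4+|r'|_4)|r-r'|_4$ and
$|Bw|_4\lesssim\nm w_X$. So for small $\delta_1$ and $\varrho<\delta_1$,
the right hand side of \eqref{e.R} is a uniform contraction of the ball
$\nm w_X\le\delta_1$. It is $C^1$ in $(z,w)$, so $w(z)$ is $C^1$. Let
$\widetilde U(r):=U(r)-\frac12\ip{\sC r,r}$ and define
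\[
F(z):=\frac1{2\pi}\int_\T\Big[\widetilde U(Bv+Bw)
+\tfrac12\ip{\sC Bw,Bw}-\tfrac{\omega^2}2\nm{\partial_\tau w}_2^2\Big]d\tau,
\qquad w=w(z).
\]
By \eqref{e.R} the integral is stationary in $w\in\W$. Hence
$F'(z)z'=\av{N(Bu),Bv'}$, and $J'(z)=0$ is \eqref{e.K}. Finally
\eqref{e.F} follows from \eqref{e.FQ}, since
$\varepsilon\lesssim\varrho$ and $F(0)=0$.
\end{proof}

\section{The kernel equation}
\label{s.K}

The following lemma is proved in Appendix \ref{s.app}.

\begin{lemma}
\label{l.Q}
Let $\psi\in L^2(\R^n;\E)$ have Fourier support in $\{|\xi|\le\eta\}$,
and let $z_j=\sum_a\psi_a(j)e^{ik_a\cdot j}$. Then, as $\eta\to0$ and
uniformly in $\psi$,
\[
\nm z_4\lesssim\nm\psi_{L^4},\qquad
Q(z)=Q_c(\psi)+o(1)\nm\psi_{L^4}^4 .
\]
\end{lemma}

Fix a smooth function $0\le\chi\le1$, supported in the unit ball and
equal to $1$ near $0$. For $z\in\Ran\Pi$ and small $\eta$, define
$z^\flat$ by
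\[
\widehat{z^\flat}(k):=\sum_a\chi\big((k-k_a)/\eta\big)P_a\hat z(k).
\]
It has the form required in Lemma \ref{l.Q}. Moreover
\begin{equation}
\label{e.flat}
\nm{z^\flat}_\infty\lesssim\nm z_\infty,\qquad
\nm{z-z^\flat}_2^2\lesssim\eta^{-2}\ip{Hz,z}.
\end{equation}
The first bound holds because the multiplier has a kernel bounded in
$\ell^1$. For the second, note that $H(k)\gtrsim\eta^2$ on $\Ran\Pi(k)$
wherever no cutoff equals $1$. Near $k_a$ we have $P_a(k)-P_a=O(d(k))$,
and $H(k)\gtrsim1$ on $\Ran(\Pi(k)-P_a(k))$.

In the rest of this section $b>0$, and $o(1)$ refers to $\mu\to0$. We use
the scaling law $Q_c(\mu\psi(\mu\,\cdot))=\lambda Q_c(\psi)$.

\begin{proposition}
\label{p.K}
For small $\mu$, $J$ has a critical point $z$ with
$\nm z_\infty\gtrsim\mu$ and $\tn z^2\le\frac1{4S}+o(1)$.
\end{proposition}

\begin{proof}
Given $\psi$ with $\hat\psi\in C_c^\infty$, define $z\in\Ran\Pi$ by
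\[
\hat z(k):=\mu^{1-n}\sum_aP_a(k)\hat\psi_a\big((k-k_a)/\mu\big).
\]
By \eqref{e.M}, $\tn z\to\nm\psi_c$. The sequence $z$ differs from
$\mu\sum_a\psi_a(\mu j)e^{ik_a\cdot j}$ by $O(\lambda^{1/2})$ in
$\ell^2$, hence by $o(\lambda^{1/4})$ in $\ell^4$. Lemma \ref{l.Q} then
gives $\lambda^{-1}Q(z)\to Q_c(\psi)$. By density there are
$z^*=z^*(\mu)$ with $\tn{z^*}=1$ and $\lambda^{-1}sQ(z^*)\ge S-o(1)$.

Let $\vartheta$ be smooth, equal to $1$ on $[0,1/S]$ and to $0$ on
$[2/S,\infty)$. On the whole of $\Ran\Pi$ set
\[
\widetilde J(z):=\tfrac12\tn z^2-\lambda^{-1}sQ(z)
-\lambda^{-1}s\,\vartheta(\tn z^2)\big(F(z)-Q(z)\big).
\]
By \eqref{e.l4} and \eqref{e.F}, the last term is well defined and is
$o(1)$ in $C^1$ for the norm $\tn\cdot$. So $\widetilde J(0)=0$, and
$\widetilde J\ge c_0>0$ on a small sphere, with $c_0$ and the radius
independent of $\mu$. On the ray through $z^*$, $\widetilde J$ is at most
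$\frac1{16S}+o(1)$ and tends to $-\infty$. In this situation the mountain
pass theorem without compactness \cite[Theorem 1.15]{Wil} gives, for
fixed $\mu$, a sequence $z^i$ with
\[
\widetilde J'(z^i)\to0,\qquad
\widetilde J(z^i)\to c_\mu\in\big[c_0,\tfrac1{16S}+o(1)\big].
\]
Uniformly in $z$ we have
$\widetilde J(z)-\frac14\widetilde J'(z)z=\frac14\tn z^2+o(1)$. Hence the
sequence is bounded, and $\limsup_i\tn{z^i}^2\le\frac1{4S}+o(1)$. For
large $i$ the cutoff is therefore inactive, and
$\widetilde J=\lambda^{-1}J$ near $z^i$.

Next, $|J(z)-\frac12J'(z)z|\lesssim\varrho^4$, so
$\nm{z^i}_4^4\gtrsim\lambda$ for large $i$. Since
$\nm{z^i}_2^2\lesssim\lambda\mu^{-2}$, we get
$\nm{z^i}_\infty\gtrsim\mu$. After lattice translations we may assume
that $|z^i_j|\gtrsim\mu$ at $j=0$.

Along a subsequence, $z^i\rightharpoonup z$ in $\ell^2$ and
$w(z^i)\rightharpoonup w$ in $X$. Then $Bu^i\to Bu$ at each site,
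uniformly in $\tau$. By (H1) and dominated convergence,
$N(Bu^i)\to N(Bu)$ at each site. This sequence is bounded in
$L^2(\T;\ell^2)$, so it also converges weakly there. Thus $(z,w)$ solves
\eqref{e.R} and \eqref{e.K}, and $w=w(z)$ by uniqueness. Both bounds on
$z^i$ pass to the limit.
\end{proof}

For this solution take $\eta:=\lambda^{1/8}$, so that $\mu\ll\eta\ll1$.
Define the envelope $\psi^\mu$, with Fourier support in
$\{|\xi|\le\eta/\mu\}$, by
$z^\flat_j=\mu\sum_a\psi^\mu_a(\mu j)e^{ik_a\cdot j}$. By \eqref{e.flat},
\begin{equation}
\label{e.zz}
\nm{z-z^\flat}_2\lesssim\lambda^{3/8},\qquad
\text{which is both }o(\lambda^{1/4})\text{ and }o(\mu^{1-n/2}).
\end{equation}

\begin{proposition}
\label{p.gs}
Ground states exist, and the $H^1$ distance from $\psi^\mu$ to the set of
ground states tends to $0$.
\end{proposition}

\begin{proof}
By \eqref{e.M} and \eqref{e.nd}, $\nm{\psi^\mu}_c\le(1+o(1))\tn z$. The
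identity $J'(z)z=0$ and \eqref{e.l4} give $\tn z^2\lesssim\tn z^4$, so
$\tn z\gtrsim1$. The same identity, with \eqref{e.F}, \eqref{e.zz} and
Lemma \ref{l.Q}, gives
\[
\tn z^2=4sQ_c(\psi^\mu)+o(1)\le4S\nm{\psi^\mu}_c^4+o(1)\le4S\tn z^4+o(1).
\]
Since $\tn z^2\le\frac1{4S}+o(1)$, we conclude that
$\nm{\psi^\mu}_c^2\to\frac1{4S}$ and $sQ_c(\psi^\mu)\to\frac1{16S}$.

Take any sequence $\mu\to0$. The functions $\psi^\mu$ are bounded in
$H^1$ and do not tend to $0$ in $L^4$. By Lions' lemma
\cite[Lemma 1.21]{Wil}, a subsequence of their translates has a weak
limit $\psi\neq0$. Write these translates as $\psi+\phi^\mu$. Then
$\phi^\mu\to0$ in $L^4_{\rm loc}$. Hence $|\psi||\phi^\mu|\to0$ strongly
and $\sigma(\phi^\mu)\rightharpoonup0$ weakly in $L^2$, so that
\[
Q_c(\psi^\mu)=Q_c(\psi)+Q_c(\phi^\mu)+o(1).
\]
Put $x:=\nm\psi_c^2>0$ and $y:=\lim\nm{\phi^\mu}_c^2=\frac1{4S}-x$. We
obtain $S(x+y)^2\le Sx^2+Sy^2$. So $y=0$, the convergence is strong, and
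$\psi$ is a ground state.
\end{proof}

\section{End of the proof}
\label{s.end}

\begin{lemma}
\label{l.sup}
The solution of Proposition \ref{p.K} satisfies $|Bu|_\infty\lesssim\mu$.
\end{lemma}

\begin{proof}
Put $Y:=\mu^{n/2-3}\nm{(H+\mu^2)z}_2$ and $\Omega:=\mu^2+d^2$. We have
$\nm{\Omega^{1/2}\hat z}_{L^2}\lesssim\mu^{2-n/2}$ and
$\nm{\Omega\hat z}_{L^2}\lesssim\mu^{3-n/2}Y$. Since $n\le3$, H\"older's
inequality gives
\[
\nm{\hat z}_{L^1}\lesssim\mu Y,\qquad
\nm{\hat z}_{L^{8/7}}\le\nm{\Omega^{-5/8}}_{L^{8/3}}
\nm{\Omega^{1/2}\hat z}_{L^2}^{3/4}\nm{\Omega\hat z}_{L^2}^{1/4}
\lesssim\mu^{1-n/8}Y^{1/4}.
\]
The spatial Fourier transform of each harmonic of $Bw^{(2)}$ is dominated
by convolutions of $|\hat z(\pm\,\cdot)|$ with $|\hat z(\pm\,\cdot)|$. So
the Young and Hausdorff--Young inequalities yield
\[
\nm z_8^2+|Bw^{(2)}|_4\lesssim\nm{\hat z}_{L^{8/7}}^2
\lesssim\mu^{2-n/4}Y^{1/2}.
\]
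Let $\zeta:=|N(Bu)-N_2(Bv)|_2$. Using $|Bw|_4\lesssim\varrho^2$, we find
\[
\zeta\lesssim\varrho\,(|Bw|_4+\nm z_8^2),\qquad
|Bw|_4\lesssim|Bw^{(2)}|_4+\zeta .
\]
As $\varrho\lesssim\mu^{1-n/4}$ is small,
$\zeta\lesssim\mu^{3-n/2}Y^{1/2}$. Since $N_2(Bv)$ has no first harmonic,
\eqref{e.K} gives $\mu^{3-n/2}Y\lesssim\zeta$. Thus $Y\lesssim1$. It
follows that $\nm z_\infty\lesssim\mu$ and
$|Bw|_\infty\le|Bw|_4\lesssim\mu^{2-n/4}\le\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main} \textup{(i)}]
The solution $u=v+w(z)$ has a nonzero first harmonic, so its period is
minimal. Lemma \ref{l.sup}, \eqref{e.ul} and $\nm z_\infty\gtrsim\mu$
give $\A\asymp\mu$. Also $\nm w_X\lesssim\varrho^2\lesssim\mu^{2-n/2}$,
which bounds $B\bar q$.

Ground states have $L^2$ norm $\asymp1$, by the Gagliardo--Nirenberg
inequality. They are also bounded in $H^2$. Indeed the nonlinear term of
their equation is at most $|\psi|f$ with $f$ bounded in $L^2$, and this
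gives in turn bounds in $H^{3/2}$, in $H^{7/4}\subset L^\infty$, and in
$H^2$. Choose ground states $\psi$ with
$\nm{\psi^\mu-\psi}_{H^1}\to0$. The Sobolev inequality on cubes of side
$\mu$ gives
\[
\mu^n\sum_j|f(\mu j)|^2\lesssim\nm f_{L^2}^2+\mu^4\nm{\nabla^2f}_{L^2}^2 .
\]
For $f=\psi^\mu-\psi$ the right hand side is $o(1)$, because
$\nm{\nabla^2\psi^\mu}_{L^2}\lesssim\eta/\mu$. Together with \eqref{e.zz}
and the bound on $w$, this proves \eqref{e.approx}. Finally
$\nm z_2^2\asymp\mu^{2-n}$, and the time average of \eqref{e.E} gives
$E\asymp\mu^{2-n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main} \textup{(ii)}]
Since $b<0$, Lemma \ref{l.Q} allows us to fix $\eta$ so that
$sQ(z^\flat)\le-c\nm{z^\flat}_4^4$ for all $z$. Let $u=v+w$ be a breather
with small $\A$. By \eqref{e.ul}, Lemma \ref{l.R} applies with
$\varepsilon\lesssim\A$. Testing \eqref{e.K} with $z$ gives
\begin{equation}
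\label{e.test}
\nm z_\mu^2=4sQ(z)+O(\A^{1/2}+\mu^2)\varrho^4 .
\end{equation}
In particular $\ip{Hz,z}\lesssim\varrho^4$. By \eqref{e.flat},
\[
\nm{z-z^\flat}_4^2\le\nm{z-z^\flat}_\infty\nm{z-z^\flat}_2
\lesssim\A\,\eta^{-1}\varrho^2 .
\]
So for small $\A$ and $\mu$, the right hand side of \eqref{e.test} is at
most $-c\varrho^4$. Hence $z=0$, and then $w=0$ by Lemma \ref{l.R}. This
is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.thr}]
The set $\Sigma$ has no isolated points. A nonresonant frequency $\omega$
exceeds the length of each of its components, so $\omega\gtrsim1$. Fix
$\eta>0$ with $|\omega'+\omega''-\omega'''|>3\eta$ for all edges
$\omega',\omega'',\omega'''$. Call $l\ge1$ \emph{critical} if $l\omega$
is within $\eta$ of an edge. The number of critical integers is bounded,
and none of them is a sum of two critical integers. All other $l\ge1$
satisfy $\dist(l^2\omega^2,\spec D)\gtrsim l^2$.

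Write $u=v+w$, where now $v=\sum\re(z^le^{il\tau})$ is the sum of the
critical harmonics, and let $\varrho:=\sum\nm{z^l}_4$. By \eqref{e.ul},
$\nm{z^l}_\infty+|Bw|_\infty\lesssim\A$. Inverting $L$ on the remaining
harmonics, we obtain as in Lemma \ref{l.R} that
$\nm w_X\lesssim\varrho^2$ and $|Bw|_4\lesssim\varrho$. In particular
$\varrho>0$, and
\[
|N(Bu)-N_2(Bv)|_{4/3}\lesssim\varrho^3 .
\]
Define $v'$ by replacing each $z^l$ in $v$ with
$\operatorname{sign}(l^2\omega^2-D)z^l$. Each sign is a difference of two
of the projectors of Section \ref{s.set}, so $|v'|_4\lesssim\varrho$. By
the choice of $\eta$, $\av{N_2(Bv),Bv'}=0$. Testing \eqref{e.LN} with
$v'$ therefore gives
\[
\sum_l\nm{d\,\widehat{z^l}}_{L^2}^2\lesssim
\sum_l\ip{|l^2\omega^2-D|z^l,z^l}\lesssim\varrho^4 .
\]
Here $d$ is the distance to the union of the sets $K$ of all edges. The
first inequality follows from \eqref{e.nd}, because the square of an edge
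lies between $l^2\omega^2$ and any eigenvalue of $D(k)$.

Now use \eqref{e.GN} with $p=2+4/n\le4$ and
$\gamma=\nm{d\hat z}_{L^2}/\nm{\hat z}_{L^2}$. It gives
\[
\nm z_4^4\le\nm z_\infty^{4-p}\nm z_p^p\lesssim
\nm z_\infty^{2-4/n}\nm z_2^{4/n}\nm{d\hat z}_{L^2}^2 .
\]
By \eqref{e.E}, $\nm{z^l}_2^2\lesssim E$. Hence
$\varrho^4\lesssim\A^{2-4/n}E^{2/n}\varrho^4$, that is,
$E\gtrsim\A^{2-n}$.
\end{proof}

\section{The Lennard-Jones crystal}
\label{s.LJ}

Identify $\LL$ with $\Z^3$ by choosing a basis, and take $Z=\R^3$. Summing
along a lattice path of length $\ell_y\lesssim|y|$, we can write
$q_{x+y}-q_x=\ell_y(T_yBq)_x$. Then \eqref{e.LJ} is \eqref{e.eq} with
\[
V_y(r)=\tfrac12\big[\Phi(y+\ell_yr)-\Phi(y)-\ell_y\nabla\Phi(y)\cdot r\big].
\]
On a small fixed ball $\nm{V_y}_{C^5}\lesssim|y|^{-6}$, so (H1) holds.
The symbol $D(k)=\sum_y(1-\cos k\cdot y)\nabla^2\Phi(y)$ is real and
$C^2$. We use Cartesian coordinates for $k$, modulo the reciprocal
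lattice.

\subsection{Lattice sums}
All sums run over vectors $y\in\LL\setminus0$. The only numerical input
is given by three classical constants \cite{JI}, to four decimals:
\[
\textstyle\sum\nu^{-3}=14.4539,\qquad\sum\nu^{-4}=12.8019,\qquad
\sum\nu^{-6}=12.1319 .
\]
Thus $\rho=1.1914$. The shells $\nu=1,2,3$ are the cubic orbits of
$(1,1,0)$, $(2,0,0)$, $(2,1,1)$, with $12$, $6$, $24$ elements. Hence
\[
\sum_{\nu\ge3}\nu^{-4}<0.427,\quad\sum_{\nu\ge4}\nu^{-4}<0.131,\quad
\sum_{\nu\ge3}\nu^{-3}<1.704,\quad\sum_{\nu\ge4}\nu^{-3}<0.816 .
\]
Fix a unit vector $e=(e_1,e_2,e_3)$ and put $p_y:=(y\cdot e)^2/|y|^2$.
The mean of $p_y$ over any cubic orbit is $1/3$. We have
\[
\Phi''_y:=e\cdot\nabla^2\Phi(y)e=a_\nu+\sK_\nu p_y,\qquad
a_\nu=\nu^{-4}-\rho\nu^{-7},\quad\sK_\nu=14\rho\nu^{-7}-8\nu^{-4}.
\]
In particular $a_1=-0.1914$ and $\sK_1=8.680$, and $\sum\nu a_\nu=0$ by
the choice of $\rho$. For $\nu\ge2$ we have $0<a_\nu<\nu^{-4}$,
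$-8\nu^{-4}<\sK_\nu<0$ and
\begin{equation}
\label{e.far}
-7\nu^{-4}p_y\le\Phi''_y\le a_\nu(1-p_y).
\end{equation}
For $\nu=2$, more precisely, $\Phi''_y=0.0532(1-p_y)-0.3165\,p_y$.

For $\kappa\in\R^3$ let $\epsilon$ be the symmetric part of
$e\otimes\kappa$. The mean of $p_y(y\cdot\kappa)^2/|y|^2$ over a cubic
orbit is
\begin{equation}
\label{e.orb}
\big(\tfrac13-3\theta\big)\sum_i\epsilon_{ii}^2
+\theta(\operatorname{tr}\epsilon)^2+2\theta\sum_{i\ne j}\epsilon_{ij}^2 ,
\end{equation}
where $\theta\in[0,\frac19]$ is the mean of $y_1^2y_2^2/|y|^4$. For
$\nu=1$ and $\nu=3$ one has $\theta=\frac1{12}$. Therefore
\[
R(\kappa):=\sum_{\nu=1}p_y\frac{(\kappa\cdot y)^2}2
=\sum_i\epsilon_{ii}^2+(\operatorname{tr}\epsilon)^2+2\sum_{i\ne j}\epsilon_{ij}^2
=2(e\cdot\kappa)^2+\sum_{i\ne j}e_i^2\kappa_j^2 .
\]
The two expressions show that
\begin{equation}
\label{e.Rlow}
R(\kappa)\ge\sum_ie_i^2\kappa_i^2,\qquad R(\kappa)\ge\tfrac12|\kappa|^2 .
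\end{equation}
The mean \eqref{e.orb} is always at most $R/3$, and it equals $R/12$ for
$\nu=3$. Thus
\begin{equation}
\label{e.tail}
\sum_{\nu\ge3}7\nu^{-4}p_y(1-\cos\kappa\cdot y)\le
7\Big(\frac{24}{27\cdot12}+\frac{0.816}3\Big)R(\kappa)\le2.43\,R(\kappa).
\end{equation}
The left hand side is also at most $\frac{14}3\cdot0.427<2$.

Write $\sn_i=\sin k_i$ and $\cs_i=\cos k_i$. Expanding the cosines gives
\begin{align*}
D_0&:=\sum_{\nu=1}p_y(1-\cos k\cdot y)
=R(\sn)+\sum_{i<j}(e_i^2+e_j^2)(\cs_i-\cs_j)^2,\\
\Lambda&:=\sum_{\nu=1}(1-\cos k\cdot y)=12-4\sum_{i<j}\cs_i\cs_j
=4|\sn|^2+2\sum_{i<j}(\cs_i-\cs_j)^2 .
\end{align*}
The last sum in $D_0$ is at least $\frac13\sum_{i<j}(\cs_i-\cs_j)^2$, so
$D_0\ge\Lambda/8$. Since $D_0$ is a quadratic form in $e$ with trace
$\Lambda$, we conclude that
\begin{equation}
\label{e.korn}
\tfrac18\Lambda\le D_0\le\tfrac34\Lambda .
\end{equation}

\subsection{Stability}
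\begin{lemma}
$D(k)\ge c\Lambda$ for some $c>0$. Hence \textup{(H2)} holds.
\end{lemma}

\begin{proof}
Let $\Theta$ be the left hand side of \eqref{e.tail} at $\kappa=k$. The
second shell contributes at least
$-1.27\sum e_i^2\sn_i^2\ge-1.27D_0$. So
\[
e\cdot D(k)e\ge(\sK_1-8|a_1|-1.27)D_0-\Theta\ge5.8D_0-\Theta .
\]
If $\Lambda\ge4$, then $D_0\ge\frac12$ and $\Theta<2\le4D_0$.

If $\Lambda<4$, then $\sum_{i<j}\cs_i\cs_j>2$. So the $\cs_i$ have the
same sign and modulus at least $\frac12$. As $(\pi,\pi,\pi)$ is a
reciprocal vector, we may assume $|k_i|\le\pi/3$. The inequality
$1-\cos t\ge\frac{t^2}2(1-\frac{t^2}{12})$ then gives $D_0\ge0.63R(k)$,
and again $\Theta\le4D_0$ by \eqref{e.tail}.

Thus $e\cdot D(k)e\ge1.8D_0\ge c\Lambda$. Finally
$B(k)^*B(k)\lesssim\Lambda$, because the nearest neighbours generate
$\LL$.
\end{proof}

Since $D(0)=0$, all three bands contain $0$, and $\Sigma=[0,\omega_*]$.

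\subsection{The top of the spectrum}
We consider the two points
\[
\mathrm X=(\pi,0,0),\quad e_{\mathrm X}=(1,0,0);\qquad
\mathrm L=\tfrac\pi2(1,1,1),\quad e_{\mathrm L}=(1,1,1)/\sqrt3 .
\]
For $P\in\{\mathrm X,\mathrm L\}$ we have $\cos P\cdot y=\pm1$, and we
call $y$ even or odd accordingly. By symmetry, $e_P$ is an eigenvector of
$D(P)$, with eigenvalue $\lambda_P$ say, and $D(P)$ is scalar on
$e_P^\perp$. Let $e^\perp$ be the component of $e$ in that plane. Put
\[
\Delta:=8-D_0=\sum_{\nu=1}p_y(1+\cos k\cdot y),
\]
which vanishes at $(k,e)=(P,e_P)$.

\begin{lemma}
\label{l.rig}
Suppose $\Delta\le\frac13$. Then, after a cubic symmetry, $k=P+\kappa$
with $|\kappa\cdot y|\le\pi/2$ for all nearest neighbours $y$, and one of
the following holds:
\begin{itemize}
\item $P=\mathrm X$ and $|e^\perp|^2\le\Delta/2$;
\item $P=\mathrm L$, $|e^\perp|^2\le\Delta/3$, and $p_y\ge\frac13$ for
all odd nearest neighbours.
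\end{itemize}
\end{lemma}

\begin{proof}
We may assume $e_1\ge e_2\ge e_3\ge0$. Up to sign, the nearest neighbours
are
\[
y_1^\pm=(0,1,\pm1),\qquad y_2^\pm=(1,0,\pm1),\qquad y_3^\pm=(1,\pm1,0).
\]
To each of them attach $x=(y\cdot e)^2$ and $t=|\cos(k\cdot y/2)|$. The
six numbers $xt^2$ add up to $\Delta/2\le\frac16$. If $y=y'\pm y''$, then
$|\sin(k\cdot y/2)|\le t'+t''$. By Cauchy--Schwarz,
\begin{equation}
\label{e.tri}
1-t^2\le(1/x'+1/x'')(\Delta/2-xt^2).
\end{equation}
In particular $\Delta/2\ge\min\{x,(1/x'+1/x'')^{-1}\}$.

Now $y_3^+=y_2^-+y_1^+$ and $x_3^+\ge1$, so the larger of $x_2^-,x_1^+$
is at least $\frac14$. Since $\frac15>\frac16$, the smaller one is at
most $\Delta/2$. In each of the two cases we show that $t^2\le\frac12$
for odd neighbours and $t^2\ge\frac12$ for even ones.

If $x_2^-\le\Delta/2$, take $P=\mathrm L$. Then
\[
|e^\perp|^2=\tfrac13\sum_{i<j}(e_i-e_j)^2\le\tfrac23x_2^-\le\Delta/3\le\tfrac19 .
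\]
The odd neighbours are the $y_i^+$, and
$y_i^+\cdot e\ge\frac2{\sqrt3}\frac{\sqrt8}3-\frac13\sqrt{2/3}=\sqrt{2/3}$.
So they have $x\ge\frac23$ and $t^2\le\frac14$. Each $y_i^-$ is a
difference of two of them, and \eqref{e.tri} gives $1-t^2\le\frac12$.

If $x_1^+\le\Delta/2$, take $P=\mathrm X$. Then
$|e^\perp|^2\le(e_2+e_3)^2\le\Delta/2$. So $e_1\ge\sqrt{5/6}$,
$e_2\le1/\sqrt6$ and $e_3\le1/(2\sqrt6)$, which gives
\[
x_3^+\ge1,\qquad x_2^+\ge\tfrac56,\qquad x_2^-\ge\tfrac12,\qquad
x_3^-\ge\tfrac14 .
\]
The first three vectors thus have $t^2\le\frac13$. For
$y_3^-=y_2^++y_2^--y_3^+$ we have $t\le t_2^++t_2^-+t_3^+$. Hence
$t^2\le\frac{21}5(\frac16-\frac{t^2}4)$, and $t^2<\frac12$. For the even
neighbours $y_1^\pm=y_3^+-y_2^\mp$, \eqref{e.tri} gives
$1-t^2\le\frac12$.

In both cases $(k-P)\cdot y\equiv\theta_y\pmod{2\pi}$ with
$|\theta_y|\le\pi/2$. Define $\kappa$ by $\kappa\cdot y=\theta_y$ on the
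basis $y_1^+,y_2^+,y_3^+$. For $y=y_i^-$, the number
$\kappa\cdot y-\theta_y\in2\pi\Z$ has modulus at most $3\pi/2$, so it
vanishes.
\end{proof}

\begin{lemma}
\label{l.top}
$\omega_*^2=\max(\lambda_{\mathrm X},\lambda_{\mathrm L})$, and this edge
is nondegenerate.
\end{lemma}

\begin{proof}
For $P=\mathrm X$ the second shell is even. The third shell has $16$ odd
vectors, each with $p_y=\frac16$ and $\Phi''_y>-0.0034$ when
$e=e_{\mathrm X}$. Hence, by \eqref{e.far},
\[
\lambda_{\mathrm X}\ge8\sK_1+16a_1-32\cdot0.0034-\tfrac{14}3\cdot0.131>65.64 .
\]

Suppose first that $\Delta>\frac13$. The second shell contributes
$4\sum_i\sn_i^2\big(0.0532(1-e_i^2)-0.3165e_i^2\big)$ to $e\cdot D(k)e$.
This is at most $0.43$, since a term with $e_i^2\ge\frac13$ is not
positive. The further shells contribute at most
$\frac43\cdot0.427<0.57$. By \eqref{e.korn},
\begin{equation}
\label{e.gap}
e\cdot D(k)e\le\big(\sK_1-\tfrac43|a_1|\big)\tfrac{23}3+1<65.60
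<\lambda_{\mathrm X}.
\end{equation}

Suppose now that $\Delta\le\frac13$, and use Lemma \ref{l.rig}. For
$|t|\le\pi/2$ we have $1\pm\cos t\ge4t^2/\pi^2$. So
$R:=R(\kappa)\le1.234\Delta$. Let $\Phi^\circ_y:=a_1$ for $\nu=1$ and
$\Phi^\circ_y:=\Phi''_y$ for $\nu\ge2$. Separating the term $\sK_1D_0$,
we have the identity
\begin{equation}
\label{e.id}
\lambda_P-e\cdot D(k)e=\sK_1\Delta+\gamma_P|e^\perp|^2
+\Big(\sum_{\rm odd}-\sum_{\rm even}\Big)(1-\cos\kappa\cdot y)\Phi^\circ_y .
\end{equation}
Here $\gamma_P$ is the longitudinal minus the transverse eigenvalue of
the negative matrix $2\sum_{{\rm odd},\,\nu\ge3}\sK_\nu\,y\otimes y/|y|^2$;
the second shell adds only a multiple of the identity. Thus
$\gamma_P\ge-\frac{16}3\cdot0.427>-2.28$.

We bound the negative contributions to the last term of \eqref{e.id},
using \eqref{e.far}, \eqref{e.Rlow} and \eqref{e.tail}.
\begin{itemize}
\item Odd vectors with $\nu\ge3$ give at most $2.43R$.
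\item Even vectors give at most
$\frac13|\kappa|^2\sum_{\nu\ge2}\nu a_\nu=4|a_1||\kappa|^2\le1.54R$.
\item Odd vectors with $\nu=2$ occur only for $\mathrm L$, and give at
most $1.27R$.
\item Odd vectors with $\nu=1$ give at most $4|a_1||\kappa|^2\le1.54R$.
For $\mathrm L$ they also give at most $3|a_1|\Delta\le0.58\Delta$,
because $p_y\ge\frac13$.
\end{itemize}
Including $\gamma_P|e^\perp|^2$, the total is at most
$5.51R+1.14\Delta$ for $\mathrm X$, and at most $5.24R+1.34\Delta$ for
$\mathrm L$. Both are at most $8\Delta$. Hence
\[
\lambda_P-e\cdot D(k)e\ge0.6\Delta\ge0.2|\kappa|^2 .
\]
Together with \eqref{e.gap}, this proves the lemma.
\end{proof}

\subsection{The sign of $b$}
Here $s=1$. Choose $P\in\{\mathrm X,\mathrm L\}$ with
$\lambda_P=\omega_*^2$; we need not decide which one it is. Let $e=e_P$.
For the Bloch wave $q_x=e\cos(P\cdot x)\cos\tau$, the difference
$q_{x+y}-q_x$ equals $\pm2e\cos\tau$ for odd $y$ and vanishes for even
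$y$. Put
\[
G:=\sum_{\rm odd}\partial_e^4\Phi(y),\qquad
f:=\sum_{\rm odd}(y\cdot\xi)\nabla\partial_e^2\Phi(y),\qquad
D_\xi:=\frac12\sum(y\cdot\xi)^2\nabla^2\Phi(y).
\]
Then $g=\frac12\cdot\frac{16}{24}\cdot\frac38G=G/8$. The quadratic stress
does not depend on $x$. Its second harmonic does not contribute to $h$,
because $B(0)=0$. Its time average, paired with the strain of the
displacement $x\mapsto(x\cdot\xi)a$, $a\in\R^3$, equals $\frac12f\cdot a$.
The form $\sC(0)$ on that strain equals $a\cdot D_\xi a$. By the
description of $\Gamma_c$ in Appendix \ref{s.app},
\begin{equation}
\label{e.beta}
8\beta=G-f\cdot D_\xi^{-1}f .
\end{equation}

We take $\xi=(0,1,-1)/\sqrt2$, which is orthogonal to $e$. The reflection
$y_2\leftrightarrow y_3$ fixes $P$ and $e$ and reverses $\xi$. So $f$ is
parallel to $\xi$, and $\xi$ is an eigenvector of $D_\xi$. By
\eqref{e.orb}, the orbit mean of $(y\cdot\xi)^4/|y|^4$ is
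$\frac16+\frac\theta2\le\frac29$. Using $\sum\nu a_\nu=0$ and
$\sK_2>-0.37$, we get
\[
\xi\cdot D_\xi\xi=\sum\nu\sK_\nu\frac{(y\cdot\xi)^4}{|y|^4}
\ge\tfrac52\sK_1+2\sK_2-\tfrac{16}9\cdot1.704>17.9 .
\]
Next,
\[
G=\sum_{\rm odd}\big[3\varphi''+6\varphi'''(y\cdot e)^2
+\varphi^{(4)}(y\cdot e)^4\big],\qquad
f\cdot\xi=\sum_{\rm odd}\big[\varphi''+\varphi'''(y\cdot e)^2\big](y\cdot\xi)^2,
\]
where the derivatives of $\varphi$ at $\nu$ are
\[
\varphi''=7\rho\nu^{-8}-4\nu^{-5},\quad
\varphi'''=20\nu^{-6}-56\rho\nu^{-9},\quad
\varphi^{(4)}=504\rho\nu^{-10}-120\nu^{-7}.
\]
The nearest neighbours contribute the following amounts, to within $0.1$:
\[
\begin{array}{c|cc}
 & G & f\cdot\xi\\ \hline
\mathrm X & 1512\rho-96=1705.4 & 64-196\rho=-169.5\\
\mathrm L & 2814\rho-392=2960.6 & (136-406\rho)/3=-115.9
\end{array}
\]
For $\nu\ge2$ we have $\varphi''<0<\varphi'''$. So each term of $G$ is at
least $-(12+480p_y)\nu^{-5}$. Each term of $f\cdot\xi$ lies between
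$-4\nu^{-5}(y\cdot\xi)^2$ and $20\nu^{-4}$, because
$|y\cdot e||y\cdot\xi|\le\nu$. We sum these bounds over complete shells,
with $\nu\ge3$ for $\mathrm X$ and $\nu\ge2$ for $\mathrm L$.

These shells lower $G$ by at most $172\sum\nu^{-5}$, which is less than
$25$ for $\mathrm X$ and less than $57$ for $\mathrm L$. They add to
$f\cdot\xi$ an amount in $[-1.2,17]$ for $\mathrm X$ and in $[-2.2,17]$
for $\mathrm L$. In both cases $G>1680$ and $|f|<171$. Therefore
\[
8\beta>1680-171^2/17.9>46,
\]
and $b>0$ by Remark \ref{r.crit}.

\begin{proof}[End of the proof of Theorem \ref{t.LJ}]
The only edge is the top of $\Sigma$. So the nonresonance hypotheses of
Theorems \ref{t.main} and \ref{t.thr} hold, and every breather with
$\omega>\omega_*$ is nonresonant. Both theorems therefore apply. By the
Sobolev inequality on $\Z^3$, the static part $\bar q\in\HH$ has a
representative in $\ell^6$. Since $q-\bar q$ is periodic and continuous
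with values in $\ell^2$, we obtain $\sup_t|q_x(t)|\to0$ as
$|x|\to\infty$.
\end{proof}

\appendix
\section{Approximation of the quartic functional and proof of Lemma \ref{l.Q}}
\label{s.app}

For $k\neq0$ the matrix $B(k)$ is injective. So $\Gamma_0(k)$ is the
inverse of the compression of $\sC(k)$ to $\Ran B(k)$, extended by zero
on the orthogonal complement. By (H2), this compression is bounded below
by $c$. Apply $B(t\xi)$ to $a/(it)+a'$, with $a\in Z$ and
$a'\in Z^\perp$. One sees that, as $t\to0$, $\Ran B(t\xi)$ converges to
the complex span of the vectors
\[
(\xi_1a,\dots,\xi_na,a'),\qquad a\in Z,\ a'\in Z^\perp,
\]
uniformly for $|\xi|=1$. Since $\sC(k)$ is continuous,
$\Gamma_0(t\xi)$ converges uniformly to the inverse $\Gamma_c(\xi)$ of
the compression of $\sC(0)$ to that space. In particular $\Gamma_c$ is
bounded, even, continuous and homogeneous of degree zero.

\begin{proof}[Proof of Lemma \ref{l.Q}]
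Normalize $\nm\psi_{L^4}=1$. Suppose that $f$ is integrable with Fourier
support in $\{|\xi|\le4\eta\}$, and that $\eta$ is small. By Poisson
summation, $\sum_jf(j)e^{i\kappa\cdot j}$ equals $\int f$ if $\kappa=0$,
and vanishes if $\dist(\kappa,2\pi\Z^n)>4\eta$. In particular the
$\ell^4$ and $L^4$ norms of $\psi$ agree, and $\nm z_4\lesssim1$.

Bernstein's inequality gives
$\nm{\psi(\cdot+y)-\psi}_{L^4}\lesssim\eta|y|$. Hence
\[
(T_\alpha Bz)_j=\sum_aT_\alpha(k_a)B(k_a)\psi_a(j)e^{ik_a\cdot j}+r^\alpha_j,
\qquad\nm{r^\alpha}_4\le\min(C,C_\alpha\eta).
\]
The same argument applies in $\ell^2$ to $T_\alpha^*$ acting on products
of two envelopes. Summing over $\alpha$ by (H1) and dominated
convergence, we obtain
\[
\frac1{2\pi}\int_\T U_4(Bv)\,d\tau=\int_{\R^n}g(\psi)+o(1),\qquad
N_2(Bv)_j=\sum_{\kappa,l}\sigma_{\kappa,l}(\psi(j))
e^{i(\kappa\cdot j+l\tau)}+r_j,
\]
with $|r|_2=o(1)$.

For each $l$, the terms of the last sum have Fourier supports in disjoint
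balls of radius $2\eta$ about the points $\kappa$. On such a ball,
$\Gamma_l(k)=\Gamma_l(\kappa)+o(1)$ if $(\kappa,l)\ne(0,0)$, and
$\Gamma_0(k)=\Gamma_c(k)+o(1)$ if $(\kappa,l)=(0,0)$. Plancherel's
identity now turns \eqref{e.Q} into $Q_c(\psi)+o(1)$.
\end{proof}

\end{document}
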